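\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, bm}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bn}{\bm{\nu}}
\newcommand{\bq}{\bm{q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ntn}{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the number of values of the factorization function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ count the unordered factorizations of $n$ into factors greater than $1$. We prove that $f$ takes at most
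$\exp\big((2\pi/\sqrt3+o(1))\sqrt{\log x/\log\log x}\big)$
distinct values up to $x$. This divides the constant in a theorem of Balasubramanian and Srivastav by $\sqrt2$. We also find two secondary terms, and show that the resulting bound is the exact limit of what counting exponent patterns can give. In the other direction, we prove that $f$ takes at least
$\exp\big(\frac1{60}(\log x/\log\log x)^{1/4}\big)$
distinct values up to $x$, for all large $x$.
\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$, let $f(n)$ be the number of ways of writing $n$ as a product of integers greater than $1$, the order of the factors being ignored. For instance, $f(16)=5$, the factorizations being
$$16,\quad 2\cdot 8,\quad 4\cdot 4,\quad 2\cdot2\cdot4,\quad 2\cdot2\cdot2\cdot2.$$
The average order of $f$ was found by Oppenheim \cite{O}, and its maximal order by Canfield, Erd\H{o}s and Pomerance \cite{CEP}. This paper is about the size of its range.

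\begin{defn}
For $x\ge1$, put $\F(x)=\{f(n):n\in\N\}\cap[1,x]$.
\end{defn}

The estimate $\#\F(x)=x^{o(1)}$ was stated without proof in \cite{CEP}. Luca, Mukhopadhyay and Srinivas \cite{LMS} obtained the bound $x^{O(\log\log\log x/\log\log x)}$, and Balasubramanian and Luca \cite{BL} lowered it to $\exp(9(\log x)^{2/3})$. Balasubramanian and Srivastav \cite{BS} then showed that
\begin{equation}\label{BSbound}
\#\F(x)\le\exp\left(2\pi\sqrt{\frac23}\,\sqrt{\frac{\log x}{\log\log x}}\left(1+O\left(\frac{\log\log\log x}{\log\log x}\right)\right)\right).
\end{equation}
They expected the exponent to have the right order of magnitude, but proved no lower bound. The obstacle is to show that integers with different exponent patterns usually have different numbers of factorizations. Lebowitz-Lockard \cite{LL} later gave an upper bound for $f(n)$ resembling the lower bound used in \cite{BS}, and estimated the ranges of $f$ and of its analogue for distinct factors.\footnote{We have had access only to the abstract of \cite{LL}, and so do not quote its estimates.}

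Our first result improves the constant in \eqref{BSbound}.

\begin{thm}\label{upper}
As $x\to\infty$,
$$\#\F(x)\le\exp\left(\frac{2\pi}{\sqrt3}\sqrt{\frac{\log x}{\log\log x-3\log\log\log x+\kappa+o(1)}}\,\right),$$
where, with $\gamma$ denoting Euler's constant,
$$\kappa=\log\frac{\pi^2}{3}+2\gamma-2-2\,\frac{\zeta'(2)}{\zeta(2)}=1.485\ldots.$$
\end{thm}

In fact, the number of exponent patterns of integers $n$ with $f(n)\le x$ is \emph{equal} to the right-hand side (Proposition \ref{count}). Hence neither $2\pi/\sqrt3$ nor the secondary terms can be improved, unless almost every pattern shares its value with another one.

Our second result is a lower bound. The values $f(2^m)$ give only $\#\F(x)\gg(\log x)^2$. We show that $\log\#\F(x)$ grows at least like a power of $\log x$.

\begin{thm}\label{lower}
For all sufficiently large $x$,
$$\#\F(x)\ge\exp\left(\frac1{60}\left(\frac{\log x}{\log\log x}\right)^{1/4}\right).$$
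\end{thm}

We have not been able to replace $1/4$ by $1/2$, as the expectation in \cite{BS} would require. This gap is discussed in the last section.

\section{Outline of the proof}

As in \cite{BS}, we work with partitions of vectors.

\begin{defn}
For $\ba=(\al_1,\dots,\al_r)\in\Z_{\ge0}^r$, let $p(\ba)$ be the number of ways of writing $\ba$ as an unordered sum of non-zero vectors of $\Z_{\ge0}^r$. Let $\PP(x)$ be the set of tuples $1\le\al_1\le\dots\le\al_r$, of any length, with $p(\ba)\le x$.
\end{defn}

For $r=1$ this is the ordinary partition function. Replacing each factor by its vector of exponents, we see that
$$f(p_1^{\al_1}\cdots p_r^{\al_r})=p(\ba)$$
for distinct primes $p_1,\dots,p_r$. So $\F(x)$ is the image of $\PP(x)$ under $p$.

\begin{ntn}
We write $L=\log x$, $L_2=\log L$ and $L_3=\log L_2$. For a vector $\ba$, we put $|\ba|=\sum\al_i$ and $\ba!=\prod\al_i!$. The vector obtained by appending $j$ coordinates equal to $1$ is denoted by $(\ba,1^j)$. All implied constants are absolute.
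\end{ntn}

Every partition of $\ba$ comes from a partition of a set with $|\ba|$ elements, so
\begin{equation}\label{trivial}
p(\ba)\le|\ba|^{|\ba|}.
\end{equation}

Since $\#\F(x)\le\#\PP(x)$, Theorem \ref{upper} follows at once from the next statement.

\begin{prop}\label{count}
As $x\to\infty$,
$$\log\#\PP(x)=\frac{2\pi}{\sqrt3}\sqrt{\frac{L}{L_2-3L_3+\kappa+o(1)}}.$$
\end{prop}

\begin{rem}
Hardy and Ramanujan \cite{HR1} showed that the number of integers $2^{a_1}3^{a_2}5^{a_3}\cdots\le x$ with $a_1\ge a_2\ge\cdots$ is $\exp\big((2\pi/\sqrt3+o(1))\sqrt{L/L_2}\big)$. As $f(n)\le n$ for large $n$ by \cite{CEP}, this already gives the lower bound in Proposition \ref{count} to leading order.
\end{rem}

For Theorem \ref{lower}, we do not try to decide whether $p(\ba)=p(\bb)$ for a given pair of vectors. We show instead that a short list of values of $p$ determines $\ba$.

\begin{prop}\label{separate}
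Let $A=2r$ be a sufficiently large even integer, and let $\A$ be the set of integer vectors with $1\le\al_1<\dots<\al_r\le A$. Put
$$R=21A^2\quad\text{and}\quad M=\floor{19\sqrt A}.$$
If $\ba,\bb\in\A$ satisfy $p(\ba,1^j)=p(\bb,1^j)$ for all $R\le j\le R+M$, then $\ba=\bb$.
\end{prop}

Let us deduce Theorem \ref{lower}. Take $A$ to be the largest even integer with $22A^2\le L/L_2$. If $\ba\in\A$, then $|\ba|\le A^2/2$. So for $j\le R+M$, the coordinates of $(\ba,1^j)$ add up to at most $22A^2$, and \eqref{trivial} gives
$$p(\ba,1^j)\le L^{L/L_2}=x.$$
By Proposition \ref{separate}, the map $\ba\mapsto\big(p(\ba,1^j)\big)_{R\le j\le R+M}$ is therefore an injection of $\A$ into $\F(x)^{M+1}$. Since $\#\A=\binom{A}{A/2}\ge2^A/(A+1)$, we get
$$\log\#\F(x)\ge\frac{\log\#\A}{M+1}\ge\left(\frac{\log2}{19\cdot22^{1/4}}+o(1)\right)\left(\frac{L}{L_2}\right)^{1/4}.$$
The constant is $0.0168\ldots>1/60$, and Theorem \ref{lower} follows.

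The two propositions are proved in Sections \ref{sec:count} and \ref{sec:separate}.

\section{Preliminary lemmas}

\subsection{The generating function}
For $\bq=(q_1,\dots,q_r)$ with all $|q_i|<1$, write $\bq^{\bn}=\prod q_i^{\nu_i}$, and define
$$\Pi(\bq)=\prod_{i=1}^r\frac1{1-q_i},\qquad
G(\bq)=\exp\left(\sum_{m\ge2}\frac{\Pi(q_1^m,\dots,q_r^m)-1}{m}\right)=\sum_{\bn\in\Z_{\ge0}^r}g(\bn)\bq^{\bn}.$$
Expanding the logarithm of the product below, as in \cite[Section 3]{BS}, we have
\begin{equation}\label{gf}
\sum_{\ba}p(\ba)\bq^{\ba}=\prod_{\bn\ne\bm0}(1-\bq^{\bn})^{-1}=e^{\Pi(\bq)-1}G(\bq).
\end{equation}
The coefficients $g(\bn)$ are non-negative and symmetric in $\nu_1,\dots,\nu_r$, and $g(\bm0)=1$.

\begin{lem}\label{G}
\leavevmode
\begin{itemize}
\item[(a)] For every $\bn$, the number $\bn!\,g(\bn)$ is an integer.
\item[(b)] If $0\le q_i\le1/2$ for all $i$ and $\sum q_i^2\le1$, then $\log G(\bq)\ll\sum q_i^2$.
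\end{itemize}
\end{lem}

\begin{proof}
For $\bn\ne\bm0$, the partial derivative of $\log G$ of order $\bn$ at the origin is $\sum\bn!/m$, where $m\ge2$ runs over the common divisors of the $\nu_i$. This is an integer. By the chain rule, all partial derivatives of $G=\exp(\log G)$ at the origin are then integers, which is (a).

For (b), let $\sigma=\sum q_i^2$. For $m\ge2$ we have $\sum q_i^m\le2^{2-m}\sigma\le1$, so
$$\Pi(q_1^m,\dots,q_r^m)-1\le\exp\Big(2\sum q_i^m\Big)-1\ll2^{-m}\sigma.$$
Now sum over $m$.
\end{proof}

\subsection{Bounds on \texorpdfstring{$p(\ba)$}{p}}
Up to a factor $e$, part (a) of the next lemma is a single term of the series used in \cite{BS}.

\begin{lem}\label{bounds}
Let $\ba\in\N^r$ and $n=|\ba|$.
\begin{itemize}
\item[(a)] For every integer $k\ge1$,
$$p(\ba)\ge\frac1{k!}\prod_{i=1}^r\binom{k+\al_i-1}{\al_i}.$$
\item[(b)] If $\al_i\le n^{2/3}$ for all $i$, then, uniformly as $n\to\infty$,
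$$\log p(\ba)\le\sum_{i=1}^r\al_i\log\frac{n}{\al_i\log n}+o(n).$$
\end{itemize}
\end{lem}

\begin{proof}
The product in (a) counts the ordered $k$-tuples of vectors of $\Z_{\ge0}^r$ with sum $\ba$. Deleting the zero vectors and forgetting the order gives a partition of $\ba$, and each partition arises at most $k!$ times.

For (b), take $q_i=(\al_i/n)\log(n/\log n)$. Then $\sum q_i^2\le n^{-1/3}(\log n)^2$. So $\log G(\bq)\ll1$ by Lemma \ref{G} (b), and
$$\Pi(\bq)\le\exp\Big(\sum q_i+\sum q_i^2\Big)\ll\frac{n}{\log n}.$$
By \eqref{gf}, $\log p(\ba)\le-\sum\al_i\log q_i+O(n/\log n)$. This gives (b), because $\log(n/\log n)\sim\log n$.
\end{proof}

\subsection{A formula of Dobi\'nski type}
The lower bound in \cite{BS} comes from discarding the factor $G$ in \eqref{gf}. Keeping this factor gives an identity, which extends Dobi\'nski's formula for the Bell numbers. Write $(z)_a=z(z+1)\cdots(z+a-1)$, and let $Q_{\ba}(z)$ be the coefficient of $\bq^{\ba}$ in $\Pi(\bq)^zG(\bq)$. Explicitly,
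\begin{equation}\label{Q}
\ba!\,Q_{\ba}(z)=\sum_{\bn\le\ba}\bn!\,g(\bn)\prod_{i=1}^r\binom{\al_i}{\nu_i}(z)_{\al_i-\nu_i},
\end{equation}
where $\bn\le\ba$ means that $0\le\nu_i\le\al_i$ for all $i$.

\begin{lem}\label{dobinski}
The polynomial $\ba!\,Q_{\ba}$ is monic of degree $|\ba|$, and has non-negative integer coefficients. For every $j\ge0$ we have, with $0^0=1$,
\begin{equation}\label{dob}
p(\ba,1^j)=\frac1e\sum_{k=0}^\infty\frac{k^jQ_{\ba}(k)}{k!}.
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{Q} and Lemma \ref{G} (a). For the second, apply \eqref{gf} in the $r+j$ variables $(\bq,\bm y)$. It shows that $p(\ba,1^j)$ is the coefficient of $\bq^{\ba}y_1\cdots y_j$ in
$$\frac1e\sum_{k=0}^\infty\frac{\Pi(\bq)^k\,\Pi(\bm y)^k}{k!}\,G(\bq,\bm y).$$
All coefficients are non-negative, so we may work term by term. A monomial of $\log G(\bq,\bm y)$ that involves $y_i$ is divisible by $y_i^2$. Hence $G(\bq,\bm y)$ may be replaced by $G(\bq,\bm0)=G(\bq)$. Finally, the coefficient of $y_1\cdots y_j$ in $\Pi(\bm y)^k$ is $k^j$.
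\end{proof}

\subsection{Partitions of an integer}
We use the formula of Hardy and Ramanujan \cite{HR2},
\begin{equation}\label{HR}
p(n)\sim\frac{1}{4\sqrt3\,n}\exp\left(\pi\sqrt{2n/3}\right).
\end{equation}
The identity $\int_0^\infty u^{s-1}(e^u-1)^{-1}du=\Gamma(s)\zeta(s)$ and its derivative, at $s=2$, give
\begin{equation}\label{eta}
\int_0^\infty\frac{u\,du}{e^u-1}=\frac{\pi^2}6,\qquad
\int_0^\infty\frac{u\log u}{e^u-1}\,du=\frac{\pi^2}{6}\eta,\qquad\text{where }\ \eta=1-\gamma+\frac{\zeta'(2)}{\zeta(2)}.
\end{equation}
Note that $\kappa=\log(\pi^2/3)-2\eta$.

\begin{lem}\label{typical}
As $n\to\infty$, at least $p(n)/n^2$ of the partitions $\ba$ of the integer $n$ satisfy
$$\log p(\ba)\le\frac n2\left(\log n-2\log\log n+\log\frac{\pi^2}{6}-2\eta+o(1)\right).$$
\end{lem}

\begin{proof}
Let $B=\sqrt{6n}/\pi$. By \eqref{HR}, we have $p(n-m)/p(n)=(1+o(1))e^{-m/B}$, uniformly for $0\le m\le n^{2/3}$. By monotonicity, this ratio is $O(\exp(-n^{1/6}))$ for $m>n^{2/3}$.

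Choose a partition $\ba$ of $n$ uniformly at random. It has a part larger than $n^{2/3}$ with probability $O(n\exp(-n^{1/6}))$. The expected number of parts equal to $a$ is
$$\sum_{1\le j\le n/a}\frac{p(n-ja)}{p(n)}=\frac{1+o(1)}{e^{a/B}-1}+O\big(n\exp(-n^{1/6})\big),$$
uniformly for $1\le a\le n$. So the mean of $T(\ba)=\sum\al_i\log(\al_i/B)$ is
$$\mu=B^2\left(\int_0^\infty\frac{u\log u}{e^u-1}\,du+o(1)\right)=(\eta+o(1))n.$$
Since $T(\ba)\le n\log n$ always, the event $T(\ba)\ge\mu-1$ has probability at least $1/(n\log n-\mu+1)$. Hence, for large $n$, at least $p(n)/n^2$ partitions satisfy both $T(\ba)\ge\mu-1$ and $\max\al_i\le n^{2/3}$. For these, Lemma \ref{bounds} (b) gives
$$\log p(\ba)\le n\log\frac{n}{B\log n}-\eta n+o(n),$$
as required.
\end{proof}

\subsection{Power sums}
Write $s_m(\ba)=\sum_i\al_i^m$. We need the following theorem of Borwein, Erd\'elyi and K\'os \cite{BEK}: \emph{a polynomial $\sum_{j=0}^na_jt^j$ with $|a_0|=1$ and all $|a_j|\le1$ has a zero of order at most $\floor{\frac{16}7\sqrt n}+4$ at $t=1$.} Krasikov and Roditty \cite{KR} used it in a similar way to recover a sequence from its short subsequences.

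\begin{lem}\label{power}
Let $\A$ be as in Proposition \ref{separate}, and let $\ba,\bb\in\A$ be distinct. Then $s_{d+1}(\ba)\ne s_{d+1}(\bb)$ for some integer $d$ with $0\le d\le\frac{16}7\sqrt A+3$.
\end{lem}

\begin{proof}
The polynomial $W(t)=\sum_i(t^{\al_i}-t^{\beta_i})$ is non-zero, has degree at most $A$, and has coefficients in $\{-1,0,1\}$. Also $W(1)=0$. If $s_m(\ba)=s_m(\bb)$ for $1\le m\le d$, then $W$ vanishes to order at least $d+1$ at $1$. Dividing $W$ by a power of $t$ and applying the theorem above, we get $d+1\le\frac{16}7\sqrt A+4$.
\end{proof}

\section{Proof of Proposition \ref{count}}\label{sec:count}

We begin with the upper bound. In \cite{BS}, the parameter $k$ of Lemma \ref{bounds} (a) is chosen separately for each $\ba$. We use one value of $k$ for all $\ba$. The resulting condition is additive in the coordinates, so Rankin's method applies to it. Put
$$k=\floor{\frac{2L}{L_2^2}},\qquad c(a)=\log\binom{k+a-1}{a},\qquad L'=L+\log k!=L\left(1+\frac{2+o(1)}{L_2}\right).$$
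Let $\ba\in\PP(x)$. By Lemma \ref{bounds} (a), $\sum c(\al_i)\le L'$. Also $p(\al_i)\le p(\ba)\le x$, so \eqref{HR} gives $\al_i\le L^2$ for large $x$. Hence, for every $t>0$,
\begin{equation}\label{rankin}
\#\PP(x)\le e^{tL'}\prod_{a\le L^2}\left(1-e^{-tc(a)}\right)^{-1}.
\end{equation}
We choose $t=1/(b\lambda)$, where
$$b=\frac1\pi\sqrt{\frac{12L}{L_2}}\quad\text{and}\quad\lambda=\log\frac{ek}{b}-\eta.$$
Substituting the values of $k$ and $b$, we find that
\begin{equation}\label{lambda}
2\lambda=L_2-3L_3+\kappa+2+o(1).
\end{equation}
Let $\phi(u)=-\log(1-e^{-u})$. This function is positive and decreasing, and its integral over $(0,\infty)$ is $\pi^2/6$. Write $u=a/b$ and $H=L_2^2$. We estimate $\phi(tc(a))$ in three ranges, using $c(a)\ge\log(k^a/a!)$.

\smallskip
(i) Suppose that $u\le1/H$. Then $c(a)\ge a\log(k/a)\ge a\log(kH/b)\ge a\lambda$. So $\phi(tc(a))\le\phi(u)$.

\smallskip
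(ii) Suppose that $1/H<u\le H$. Then $a\ge L^{1/3}$, so $\log(ea)\le a/\lambda$. Since $a!\le ea(a/e)^a$, we get $c(a)\ge a\log(ek/a)-a/\lambda$. In other words,
\begin{equation}\label{middle}
tc(a)\ge u(1+\varepsilon),\qquad\text{where }\ \varepsilon=\frac{\eta-\log u}{\lambda}-\frac1{\lambda^2}=O\left(\frac{L_3}{L_2}\right).
\end{equation}
We have $\phi'(u)=-1/(e^u-1)$, and $u^2\phi''(v)\ll e^{-u/4}$ for $v\ge u/2$. By Taylor's theorem,
$$\phi(tc(a))\le\phi(u)+\frac1\lambda\cdot\frac{u(\log u-\eta)}{e^u-1}+O\left(\frac{L_3^2}{L_2^2}\,e^{-u/4}\right).$$
Summed over this range, the second term is $b/\lambda$ times a Riemann sum converging to
$$\int_0^\infty\frac{u(\log u-\eta)}{e^u-1}\,du,$$
which is $0$ by \eqref{eta}. So the last two terms contribute $o(b/L_2)$ in total.

\smallskip
(iii) Suppose that $u>H$. As $c$ is increasing, \eqref{middle} gives $tc(a)\ge tc(\floor{bH})\ge H/2$. The terms with $a\le L^2$ in this range contribute $O(L^2e^{-H/2})=o(1)$.

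\smallskip
Since $\sum_{a\ge1}\phi(a/b)\le\pi^2b/6$, it follows from \eqref{rankin} that
$$\log\#\PP(x)\le\frac{L'}{b\lambda}+\frac{\pi^2b}{6}+o\left(\frac b{L_2}\right).$$
The ratio of the first two terms is $1+O(L_3/L_2)$. So their sum is twice their geometric mean, up to a factor $1+O(L_3^2/L_2^2)$. Using \eqref{lambda} and the value of $L'$, we conclude that
$$\log\#\PP(x)\le2\pi\sqrt{\frac{L'}{6\lambda}}\left(1+o\left(\frac1{L_2}\right)\right)=\frac{2\pi}{\sqrt3}\sqrt{\frac{L}{L_2-3L_3+\kappa+o(1)}}.$$

For the lower bound, fix $\delta>0$ and take
$$n=\floor{\frac{2L}{L_2-3L_3+\kappa+\delta}}.$$
Then $\log n=L_2-L_3+\log2+o(1)$ and $\log\log n=L_3+o(1)$. For large $x$, the partitions supplied by Lemma \ref{typical} therefore satisfy
$$\log p(\ba)\le\frac n2\big(L_2-3L_3+\kappa+o(1)\big)\le L.$$
So $\#\PP(x)\ge p(n)/n^2$, and by \eqref{HR},
$$\log\#\PP(x)\ge\frac{2\pi}{\sqrt3}\sqrt{\frac{L}{L_2-3L_3+\kappa+\delta}}-O(L_2).$$
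As $\delta$ is arbitrary, Proposition \ref{count} is proved. \qed

\section{Proof of Proposition \ref{separate}}\label{sec:separate}

Fix distinct $\ba,\bb\in\A$, and put
$$D(z)=Q_{\ba}(z)-Q_{\bb}(z)\quad\text{and}\quad Y=A^{9/5}.$$
The degree of $D$ can be of order $A^2$. The main point is that $D$ has far fewer large real zeros than this.

\begin{lem}\label{zeros}
The polynomial $D$ has at most $M$ distinct zeros in $(Y,\infty)$.
\end{lem}

\begin{proof}
We expand about $z=\infty$, in the variable $w=1/z$. Taking the factor $\prod(z)_{\al_i}$ out of \eqref{Q}, we obtain
\begin{equation}\label{factor}
\ba!\,w^{|\ba|}Q_{\ba}(1/w)=U_{\ba}(w)\prod_{i=1}^r\prod_{j=0}^{\al_i-1}(1+jw),
\end{equation}
where
\begin{equation}\label{U}
U_{\ba}(w)=\sum_{\bn\le\ba}g(\bn)\prod_{i=1}^r\theta_{\nu_i}(\al_i,w),\qquad
\theta_v(a,w)=\prod_{j=0}^{v-1}\frac{(a-j)w}{1+(a-1-j)w}.
\end{equation}

\emph{Step 1: an upper bound.} Let $\rho=A^{-8/5}$ and $\tau=4A^{-3/5}$. For $|w|\le2\rho$ and $0\le v\le a\le A$, we have $|\theta_v(a,w)|\le\tau^v$. By Lemma \ref{G} (b),
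$$|U_{\ba}(w)-1|\le G(\tau,\dots,\tau)-1\ll r\tau^2\ll A^{-1/5}.$$
So on the disc $|w|\le2\rho$, the function \eqref{factor} has the holomorphic logarithm
\begin{equation}\label{Lambda}
\Lambda_{\ba}(w)=\log U_{\ba}(w)+\sum_{i=1}^r\sum_{j=0}^{\al_i-1}\log(1+jw),
\end{equation}
and $|\Lambda_{\ba}(w)|\le1+|\ba|\tau\le A^2$ there. The same holds for $\bb$. Define
$$\psi(w)=|\ba|-|\bb|-w\big(\Lambda_{\ba}'(w)-\Lambda_{\bb}'(w)\big).$$
Cauchy's estimate gives
\begin{equation}\label{psiup}
|\psi(w)|\le3A^2\qquad(|w|\le\rho).
\end{equation}
For real $z>Y$, both $Q_{\ba}(z)$ and $Q_{\bb}(z)$ are positive, and by \eqref{factor},
\begin{equation}\label{logder}
z\,\frac{d}{dz}\log\frac{Q_{\ba}(z)}{Q_{\bb}(z)}=\psi(1/z).
\end{equation}

\emph{Step 2: the first non-zero coefficient.} Let $d\ge0$ be the least integer with $s_{d+1}(\ba)\ne s_{d+1}(\bb)$. By Lemma \ref{power}, $d\le\frac{16}7\sqrt A+3$. We claim that
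\begin{equation}\label{first}
\psi(w)=(-1)^d\,\frac{s_{d+1}(\ba)-s_{d+1}(\bb)}{d+1}\,w^d+\text{higher powers of }w.
\end{equation}
This is clear if $d=0$, so let $d\ge1$.

The coefficient of $w^m$ in $\theta_v(a,w)$ is a polynomial in $a$ of degree at most $m$, and it is zero if $m<v$. Moreover, $\theta_v(a,w)=0$ for integers $0\le a<v$. So the sum in \eqref{U} may be extended to all $\bn\in\Z_{\ge0}^r$, and only the terms with $|\bn|\le m$ contribute to the coefficient of $w^m$. Since $g$ is symmetric, this coefficient is the value at $\ba$ of a symmetric polynomial of degree at most $m$, which depends only on $r$ and $m$. Such a polynomial is a polynomial in $s_1,\dots,s_m$. Hence $U_{\ba}\equiv U_{\bb}\pmod{w^{d+1}}$, and the same is true of their logarithms.

For $m\ge1$, the coefficient of $w^m$ in the double sum in \eqref{Lambda} is
$$\frac{(-1)^{m-1}}{m}\sum_{i=1}^r\sum_{j=0}^{\al_i-1}j^m.$$
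The inner sum is a polynomial in $\al_i$ with leading term $\al_i^{m+1}/(m+1)$. It follows that
$$\Lambda_{\ba}(w)-\Lambda_{\bb}(w)\equiv(-1)^{d-1}\,\frac{s_{d+1}(\ba)-s_{d+1}(\bb)}{d(d+1)}\,w^d\pmod{w^{d+1}},$$
which gives \eqref{first}.

\emph{Step 3: counting the zeros.} Let $h(w)=\psi(w)/w^d$. As power sums are integers, \eqref{first} gives $|h(0)|\ge1/(d+1)$. By \eqref{psiup}, $|h(w)|\le3A^{2+8d/5}$ on $|w|=\rho$. By Jensen's formula, the number of zeros of $h$ in the disc $|w|\le1/Y=\rho A^{-1/5}$ is at most
$$\frac{\log\big(3(d+1)A^{2+8d/5}\big)}{\frac15\log A}\le8d+15.$$
By \eqref{logder} and Rolle's theorem, $\log(Q_{\ba}/Q_{\bb})$ vanishes at no more than $8d+16$ points of $(Y,\infty)$. Finally, $8d+16\le\frac{128}{7}\sqrt A+40\le M$ for large $A$.
\end{proof}

We now follow the classical proof that a function with many vanishing moments has many sign changes (see \cite[Part V]{PS}). We know nothing about the sign of $D$ on $[0,Y]$, but $R$ is large enough to make this interval negligible.

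Suppose that $p(\ba,1^j)=p(\bb,1^j)$ for $R\le j\le R+M$. Let
$$S(z)=\prod_\xi\left(1-\frac z\xi\right),$$
where $\xi$ runs over the points of $(Y,\infty)$ at which $D$ changes sign. By Lemma \ref{zeros}, $\deg S\le M$. So \eqref{dob} and our assumption give
\begin{equation}\label{vanish}
\sum_{k=0}^\infty\frac{k^RS(k)D(k)}{k!}=0.
\end{equation}
The product $SD$ does not change sign on $(Y,\infty)$, so there is no cancellation among the terms with $k>Y$. On $[0,Y]$, we have $0\le S\le1$ and $|D|\le Q_{\ba}+Q_{\bb}$. Hence \eqref{vanish}, together with \eqref{dob} for $j=0$, shows that every integer $K>Y$ satisfies
\begin{equation}\label{oneterm}
\frac{K^R|S(K)D(K)|}{K!}\le Y^R\sum_{k\le Y}\frac{Q_{\ba}(k)+Q_{\bb}(k)}{k!}\le eY^R\big(p(\ba)+p(\bb)\big).
\end{equation}

A real number is at distance less than $1/2$ from at most one integer. So by Lemma \ref{zeros}, there is an integer $K$ with $A^2\le K\le A^2+M$ whose distance from every zero of $D$ in $(Y,\infty)$ is at least $1/2$. Treating the cases $\xi\le2K$ and $\xi>2K$ separately, we see that $|1-K/\xi|\ge1/(4K)$. Also, $\ba!\,\bb!\,D(K)$ is a non-zero integer, by Lemma \ref{dobinski}. Thus
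$$|S(K)|\ge(4K)^{-M}\quad\text{and}\quad|D(K)|\ge\frac1{\ba!\,\bb!}.$$
Inserting these bounds in \eqref{oneterm}, we obtain
\begin{equation}\label{final}
A^{R/5}\le(K/Y)^R\le e\,(4K)^M\,K!\,\ba!\,\bb!\,\big(p(\ba)+p(\bb)\big).
\end{equation}

Now $(4K)^MK!\le A^{(2+o(1))A^2}$. Since $|\ba|,|\bb|\le A^2/2$, we have $\ba!\,\bb!\le A^{|\ba|+|\bb|}\le A^{A^2}$, and \eqref{trivial} gives $p(\ba),p(\bb)\le A^{A^2}$. So the right-hand side of \eqref{final} is at most $A^{(4+o(1))A^2}$, while the left-hand side is $A^{21A^2/5}$. This is impossible for large $A$, and Proposition \ref{separate} is proved. \qed

\section{Concluding remarks}

Theorems \ref{upper} and \ref{lower} show that
$$\left(\frac{\log x}{\log\log x}\right)^{1/4}\ll\log\#\F(x)\le\left(\frac{2\pi}{\sqrt3}+o(1)\right)\left(\frac{\log x}{\log\log x}\right)^{1/2}.$$
We know of no systematic source of coincidences $p(\ba)=p(\bb)$, and we conjecture that the upper bound is an asymptotic equality. By Proposition \ref{count}, this would follow if each value were taken by at most $\exp\big(o(\sqrt{L/L_2})\big)$ elements of $\PP(x)$. The conjecture is not proved here, nor is the weaker prediction of \cite{BS} on the order of magnitude.

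The loss in Theorem \ref{lower} comes from using about $\sqrt A$ values of $f$ to identify one of about $2^A$ vectors. Sharpening Lemma \ref{power} cannot remove this loss. Indeed, $(s_1,\dots,s_d)$ takes at most $A^{d(d+3)/2}$ values on $\A$, so for large $A$ two elements of $\A$ share their first $\floor{\sqrt{A/\log A}}$ power sums. A larger exponent than $1/4$ therefore seems to need a different way of telling values apart.

\end{document}
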